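\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sfx}{\mathsf{x}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}

\begin{document}
\title{Interpolation along a straight path:\\ A short proof of the replica formula for a censored block model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
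Barbier, Chan and Macris proved the replica symmetric formula for the conditional entropy of the Censored Block Model with erasures by adapting an interpolation path step by step. We show that one straight segment suffices. The free entropy is jointly convex in the rate of measurements and the rate of revealed variables, so the remainder of the interpolation is non-increasing along the segment. It therefore has to be controlled only at the starting point, where a count of cosets and one variance bound are enough. The proof covers all values of the parameters and gives an explicit error of order $n^{-1/6}$. The only result quoted without proof is the Efron--Stein inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

For many problems of Bayesian inference, statistical mechanics predicts that the conditional entropy per variable converges to the maximum of a ``replica symmetric'' functional. One of the two inequalities usually follows from the interpolation of Guerra and Toninelli \cite{GT}, or on sparse graphs from that of Franz and Leone \cite{FL}. Most of the work lies in the converse. Barbier, Chan and Macris \cite{BCM} obtained it for the Censored Block Model over the Binary Erasure Channel (BEC) by extending the adaptive method of \cite{BM}. Their path has $T\gg n$ pieces, each chosen in terms of the preceding ones. Controlling the remainder along it takes two perturbations, the Nishimori identities, the Griffiths--Kelly--Sherman inequalities and three concentration estimates for overlaps. A variational problem in $T$ variables must then be reduced to one variable.

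Over the BEC the conditional entropy is proportional to the nullity of a random $K$-XORSAT matrix, and in that form the formula has other proofs. For $K\ge3$, Cooper, Frieze and Pegden \cite{CFP} derive it by studying the $2$-core of the associated hypergraph. Ayre, Coja-Oghlan, Gao and M\"uller \cite{ACGM} use the $2$-core for one bound. For the other they combine a pinning lemma, which decorrelates the variables, with the Aizenman--Sims--Starr coupling of systems of sizes $n$ and $n+1$. That approach was extended to general degrees and fields in \cite{CEGHR}. Coja-Oghlan, Kang, Krieg and Rolvien \cite{CKKR} give a simplified proof of the closely related XORSAT threshold, based on pinning, Warning Propagation and a moment computation. The recent preprint \cite{CR} also concerns the rank of this matrix. Its text was not available to us, so our comparison does not cover it.

Here we give a proof that needs no core, cavity computation, pinning lemma or message passing. It works at a fixed size $n$, and both bounds are read off from the same sum rule along a straight segment. The remainder in this sum rule is \emph{non-negative}, which gives the lower bound. It is also \emph{non-increasing}, so the upper bound follows once it is small at the first point of the segment.

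Several ingredients come from earlier work. The lower bound is the standard interpolation argument, as in \cite{BCM,CKKR}. The monotonicity of the remainder comes from the concavity of the expected rank of a Poisson sample in a matroid, due to Dughmi, Roughgarden and Yan \cite{DRY}; we include the short proof. Esfandiari and Hajiaghayi \cite[Lemma 13]{EH} use a tangent inequality of the same kind as ours for a problem of online selection. The idea that joint convexity can identify a limiting free energy is due to Chen, Mourrat and Xia \cite{CMX}, who treat dense Gaussian models through viscosity solutions; see also \cite{DM}. Revealing a few variables \cite{Mon} and transferring concentration from the free entropy to its slope (as in \cite{BCM}) are standard devices. Our contribution is to apply the convexity of \cite{DRY} to the converse bound, and to supply the one estimate it leaves open by an elementary count (Lemma \ref{lem:overlap}).

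Section \ref{sec:setting} describes the model and states the theorem, and Section \ref{sec:tools} records two facts about random subspaces. In Section \ref{sec:interp} we deduce the theorem from two lemmas, which are proved in Sections \ref{sec:convex} and \ref{sec:overlap}. The appendices contain two routine verifications concerning the statement.

\section{Setting and main result}\label{sec:setting}

\subsection{Censored Block Model}

Fix an integer $K\ge2$, a fraction of measurements $\alpha>0$ and an erasure probability $q\in[0,1]$. The hidden vector $\underline\sigma^0$ is uniform on $\{-1,+1\}^n$. There are $\Poi(\alpha n)$ independent measurements. Each consists of a uniformly random $K$-tuple $A=(a_1,\dots,a_K)$ of indices, known to the observer, and an output $J_A$. The output is $\sigma^0_{a_1}\cdots\sigma^0_{a_K}$ with probability $1-q$ and is erased otherwise. We write $H(\underline\sigma|\underline J)$ for the entropy of the posterior distribution of a given instance, and $\E$ for the average over instances.

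We draw the indices in a tuple independently. Requiring them to be distinct changes $\E H(\underline\sigma|\underline J)$ by a bounded amount (Appendix \ref{app:distinct}), so the theorem below holds under both conventions.

Let $e_1,\dots,e_n$ be the standard basis of $\F_2^n$ and write $\sigma_i^0=(-1)^{b_i}$ with $b\in\F_2^n$. An unerased measurement gives the scalar product of $b$ with $e_{a_1}+\dots+e_{a_K}$. The number of such measurements is $\Poi(cn)$, where
\[
c\equiv\alpha(1-q).
\]
If $W$ is the span of the corresponding vectors, the posterior is uniform on $b+W^\perp$. Hence
\begin{equation}\label{eq:entropy}
H(\underline\sigma|\underline J)=(\ln2)\codim W,\qquad \codim W\equiv n-\dim W .
\end{equation}

\subsection{The replica symmetric formula}

Let $\sB$ be the set of distributions $\sfx=x\Delta_0+(1-x)\Delta_\infty$ with $x\in[0,1]$, where $\Delta_a$ is the point mass at $a$. As in \cite{BCM}, we work in the gauge where the channel input is $+1$. The half-log-likelihood ratio $\tilde J$ of the BEC then has law $q\Delta_0+(1-q)\Delta_\infty$.

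\begin{definition}[Replica symmetric functional]\label{def:RS}
Let $V_1,\dots,V_K\sim\sfx$, $\tilde J$ and $l\sim\Poi(\alpha K)$ be independent. Let $U_1,U_2,\dots$ be i.i.d.\ copies, independent of $l$, of the variable $U$ defined by $\tanh U=\tanh\tilde J\prod_{i=1}^{K-1}\tanh V_i$. Set
\begin{align*}
h_{\rm RS}(\sfx)\equiv\E\Big[&\ln\Big(\prod_{B=1}^l(1+\tanh U_B)+\prod_{B=1}^l(1-\tanh U_B)\Big)\\
&-\alpha(K-1)\ln\Big(1+\tanh\tilde J\prod_{i=1}^K\tanh V_i\Big)-\alpha\ln(1+\tanh\tilde J)\Big].
\end{align*}
\end{definition}

On $\sB$ this is a function of one real variable (Appendix \ref{app:scalar}):
\begin{equation}\label{eq:phi}
h_{\rm RS}(\sfx)=(\ln2)\,\phi(1-x),\qquad
\phi(y)\equiv e^{-cKy^{K-1}}+cKy^{K-1}-c(K-1)y^K-c .
\end{equation}
We prove the main theorem of \cite{BCM}, together with a rate of convergence.

\begin{theorem}[Replica formula for the BEC]\label{thm:main}
For all $K\ge2$, $\alpha>0$ and $q\in[0,1]$,
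\[
\lim_{n\to\infty}\frac1n\,\E H(\underline\sigma|\underline J)=\sup_{\sfx\in\sB}h_{\rm RS}(\sfx),
\]
and the error at size $n$ is $\mathcal O(n^{-1/6})$.
\end{theorem}

In view of \eqref{eq:entropy} and \eqref{eq:phi}, we must compare $n^{-1}\E\codim W$ with $\max_{[0,1]}\phi$. Propositions \ref{prop:lower} and \ref{prop:upper} give the two inequalities.

\section{Two preliminary tools}\label{sec:tools}

Let $(N_v)_{v\in\F_2^n}$ be independent Poisson variables with means $\nu_v\ge0$, and let $W$ be the span of $\{v:N_v\ge1\}$. For a real function $F$ on the subspaces of $\F_2^n$, put
\[
D_vF(W)\equiv F(W+\F_2v)-F(W).
\]

\subsection{Differentiation in the Poisson means}

The average $\E F(W)$ is a polynomial in the numbers $e^{-\nu_v}$, hence a smooth function of the means. It satisfies
\begin{equation}\label{eq:poisson}
\frac{\partial}{\partial\nu_v}\E F(W)=\E D_vF(W).
\end{equation}
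Indeed, let $W'$ be the span of $\{u\neq v:N_u\ge1\}$. Then $\E F(W)=\E F(W')+(1-e^{-\nu_v})\E D_vF(W')$, and both sides of \eqref{eq:poisson} equal $e^{-\nu_v}\E D_vF(W')$.

\subsection{The Efron--Stein inequality}

For a square-integrable function $G$ of finitely many independent variables $\xi_v$, the Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\Var G\le\sum_v\E\Var_vG$. Here $\Var_v$ is the variance over $\xi_v$ with the other variables held fixed. We apply it to $\xi_v=\I(N_v\ge1)$, whose variance is at most $\nu_v$. If $|D_vF|\le\beta$ for every $v$ and every subspace, we get
\begin{equation}\label{eq:ES}
\Var F(W)\le\beta^2\sum_v\nu_v .
\end{equation}

\section{Interpolation along a straight path}\label{sec:interp}

\subsection{The \texorpdfstring{$(t,\lambda)$}{(t,lambda)}--interpolating model}

For $k\in\{1,K\}$, let $\pi_k$ be the law of the sum of $k$ independent uniform elements of $\{e_1,\dots,e_n\}$. For $t,\lambda\ge0$, let $W_{t,\lambda}$ be the span of $\Poi(tn)$ samples from $\pi_K$ and $\Poi(\lambda n)$ samples from $\pi_1$, all independent. The former are unerased measurements, and each of the latter reveals one hidden variable. This is the random subspace of Section \ref{sec:tools} with
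\[
\nu_v=n\big(t\,\pi_K(v)+\lambda\,\pi_1(v)\big).
\]
Define the free entropy (in bits) and the overlap moments by
\[
h(t,\lambda)\equiv\frac1n\E\codim W_{t,\lambda},\qquad
m_k(t,\lambda)\equiv\E\,\pi_k(W_{t,\lambda})\in[0,1].
\]
Thus $m_k$ is the probability that the observations determine the product of $k$ randomly chosen variables. It is non-decreasing in $\lambda$, since further samples can only enlarge the span.

The original model is the point $(c,0)$. At $t=0$ the codimension is the number of basis vectors that were never sampled. Therefore
\begin{equation}\label{eq:ends}
\frac1n\E H(\underline\sigma|\underline J)=(\ln2)\,h(c,0),\qquad h(0,\lambda)=e^{-\lambda}.
\end{equation}
Since $D_v\codim(W)=\I(v\in W)-1$, formula \eqref{eq:poisson} gives
\begin{equation}\label{eq:grad}
\partial_th=m_K-1,\qquad\partial_\lambda h=m_1-1 .
\end{equation}

\subsection{The sum rule}

Fix $\lambda\ge0$ and $y\in[0,1]$, and put $\mu\equiv cKy^{K-1}$. We follow the segment
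\[
\gamma(s)\equiv\big((1-s)c,\ \lambda+s\mu\big),\qquad s\in[0,1].
\]
Define the remainder
\begin{equation}\label{eq:R}
\sR(s)\equiv c\,\big[m_K(\gamma(s))-Ky^{K-1}m_1(\gamma(s))+(K-1)y^K\big].
\end{equation}
By \eqref{eq:grad},
\begin{equation}\label{eq:slope}
\frac{d}{ds}h(\gamma(s))=c(1-m_K)-\mu(1-m_1)=c-\mu+c(K-1)y^K-\sR(s).
\end{equation}
Integrating over $s$ and using $h(\gamma(1))=e^{-\lambda-\mu}$, we obtain the \emph{sum rule}
\begin{equation}\label{eq:sumrule}
h(c,\lambda)=\phi(y)-(1-e^{-\lambda})e^{-\mu}+\int_0^1\sR(s)\,ds .
\end{equation}

\subsection{Lower bound}

\begin{proposition}[Lower bound]\label{prop:lower}
For every $n\ge1$ we have $h(c,0)\ge\max_{[0,1]}\phi$.
\end{proposition}

\begin{proof}
A subspace $W$ is closed under addition, so $\pi_K(W)\ge\pi_1(W)^K$. By convexity of $z\mapsto z^K$ on $[0,1]$, this is at least $Ky^{K-1}\pi_1(W)-(K-1)y^K$. Taking expectations shows that $\sR\ge0$. The sum rule with $\lambda=0$ now gives $h(c,0)\ge\phi(y)$ for every $y\in[0,1]$.
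\end{proof}

\subsection{Upper bound}

We use two lemmas. The first, proved in Section \ref{sec:convex}, reduces the problem to the starting point of the segment. The second, proved in Section \ref{sec:overlap}, controls the remainder there.

\begin{lemma}[Joint convexity, after \cite{DRY}]\label{lem:convex}
The function $h$ is convex on $[0,\infty)^2$.
\end{lemma}

\begin{lemma}[Comparison of overlap moments]\label{lem:overlap}
For $t,\lambda\ge0$ and $0<\delta\le1$,
\[
m_K(t,\lambda)\le m_1(t,\lambda+\delta)^K+\frac{K(2+\sqrt{t+\lambda})}{\delta\sqrt n}.
\]
\end{lemma}

\begin{proposition}[Upper bound]\label{prop:upper}
For every $n\ge1$ we have
\[
h(c,0)\le\max_{[0,1]}\phi+\frac{1+cK(3+\sqrt{c+1})}{\lfloor n^{1/6}\rfloor}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:convex} the derivative \eqref{eq:slope} is non-decreasing in $s$, so $\sR(s)\le\sR(0)$. Given $\lambda\ge0$, take $y=m_1(c,\lambda)$. Then \eqref{eq:R} and \eqref{eq:sumrule} yield
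\begin{equation}\label{eq:key}
h(c,\lambda)\le\phi(y)+\sR(0)\le\max_{[0,1]}\phi+c\,\big[m_K(c,\lambda)-m_1(c,\lambda)^K\big].
\end{equation}

It remains to choose $\lambda$. Let $L=\lfloor n^{1/6}\rfloor$ and $\delta=L^{-2}$. The $L$ increments of $m_1(c,\cdot)$ between the points $0,\delta,\dots,L\delta$ add up to at most $1$. Hence some $\lambda\in[0,1/L]$ satisfies
\[
m_1(c,\lambda+\delta)-m_1(c,\lambda)\le1/L .
\]
The map $z\mapsto z^K$ is $K$-Lipschitz on $[0,1]$, and $\delta\sqrt n\ge L$. For this $\lambda$, Lemma \ref{lem:overlap} therefore gives
\[
m_K(c,\lambda)-m_1(c,\lambda)^K\le\frac KL+\frac{K(2+\sqrt{c+1})}{L}.
\]
Insert this in \eqref{eq:key}. Since $h(c,0)\le h(c,\lambda)+1/L$ by \eqref{eq:grad}, the proposition follows.
\end{proof}

Together with \eqref{eq:phi} and \eqref{eq:ends}, the two propositions give Theorem \ref{thm:main}.

\section{Convexity of the free entropy: Proof of Lemma \ref{lem:convex}}\label{sec:convex}

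For a subspace $W$ and vectors $u,v$ we have
\[
D_uD_v\codim(W)=\I(v\in W+\F_2u)-\I(v\in W).
\]
This equals $1$ if $u$ and $v$ lie in the same coset $C\ne W$ of $W$, and $0$ otherwise. Given $a,b\in\mathbb R$, let $\rho$ be the signed measure $a\pi_K+b\pi_1$. Applying \eqref{eq:poisson} twice, with $W=W_{t,\lambda}$, we find
\[
(a\partial_t+b\partial_\lambda)^2h
=n\,\E\sum_{u,v}\rho(u)\rho(v)\,D_uD_v\codim(W)
=n\,\E\sum_{C\in\F_2^n/W,\ C\neq W}\rho(C)^2\ \ge\ 0 .
\]
Thus the Hessian of $h$ is positive semi-definite. \qed

\begin{remark}
This argument relies on the linear structure of the erasure channel. The corresponding convexity fails for the sparse Stochastic Block Model \cite{KM}, and we make no claim about other channels.
\end{remark}

\section{Comparison of overlap moments: Proof of Lemma \ref{lem:overlap}}\label{sec:overlap}

The idea is that many $K$-tuples can sum to zero modulo $W$ only if many basis vectors fall into a few cosets. In that case revealing further variables adds little to the dimension, and this gain in dimension is concentrated.

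\subsection{Two inequalities for a fixed subspace}

Let $W$ be any subspace. Call a coset $C$ of $W$ \emph{heavy} if $\pi_1(C)\ge1/\sqrt n$, and \emph{light} otherwise. There are at most $\sqrt n$ heavy cosets. Let $w=w(W)\in[0,1]$ be their total mass under $\pi_1$.

Let $X_1,\dots,X_K$ be independent samples from $\pi_1$. They all lie in heavy cosets with probability $w^K$. Fix $j$ and condition on $(X_i)_{i\neq j}$. The event $X_1+\dots+X_K\in W$ then prescribes the coset of $X_j$. So the probability that this event occurs with $X_j$ in a light coset is at most $1/\sqrt n$. A union bound over $j$ gives
\begin{equation}\label{eq:count1}
\pi_K(W)\le w^K+\frac K{\sqrt n}.
\end{equation}

Next let $P$ be the span of $\Poi(\delta n)$ fresh samples from $\pi_1$. Averaging over $P$ only, define
\[
Y(W)\equiv1-\frac1{\delta n}\,\E_P\big[\dim(W+P)-\dim W\big].
\]
The difference of dimensions is at most the number of distinct cosets of $W$ hit by the samples. This is at most $\sqrt n$ plus the number of samples in light cosets, so its mean is at most $\sqrt n+\delta n(1-w)$. Hence
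\begin{equation}\label{eq:count2}
w\le Y(W)+\frac1{\delta\sqrt n}.
\end{equation}

\subsection{Averaging over the subspace}

Now take $W=W_{t,\lambda}$ and write $m\equiv m_1(t,\lambda+\delta)$. The subspace $W+P$ has the law of $W_{t,\lambda+\delta}$. By \eqref{eq:grad} and the monotonicity of $m_1$,
\[
\E Y=1+\frac{h(t,\lambda+\delta)-h(t,\lambda)}{\delta}
=\frac1\delta\int_\lambda^{\lambda+\delta}m_1(t,\lambda')\,d\lambda'\le m .
\]
Adding one vector to $W$ increases each of $\dim(W+P)$ and $\dim W$ by $0$ or $1$. Thus $|D_vY|\le1/(\delta n)$, and \eqref{eq:ES} gives $\Var Y\le(t+\lambda)/(\delta^2n)$. With \eqref{eq:count2} we deduce
\[
\E(w-m)_+\le\E|Y-\E Y|+\frac1{\delta\sqrt n}\le\frac{1+\sqrt{t+\lambda}}{\delta\sqrt n}.
\]
Finally $w^K\le m^K+K(w-m)_+$, because $w,m\in[0,1]$. Taking the expectation of \eqref{eq:count1} therefore gives
\[
m_K(t,\lambda)\le m^K+\frac{K(1+\sqrt{t+\lambda})}{\delta\sqrt n}+\frac K{\sqrt n}.
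\]
Since $\delta\le1$, this proves the lemma. \qed

\appendix

\section{Tuples with distinct indices}\label{app:distinct}

Let $n\ge K$. Start from tuples with independent indices, and replace each tuple containing a repetition by a fresh uniform tuple of distinct indices. The result is the model with distinct indices. A tuple is replaced with probability at most $\binom K2/n$, so on average at most $c\binom K2$ unerased measurements are affected. Replacing one generator changes the dimension of a span by at most $1$. By \eqref{eq:entropy}, the two values of $\E H(\underline\sigma|\underline J)$ differ by at most $c\binom K2\ln2$.

\section{Scalar form of the replica formula: Proof of (\ref{eq:phi})}\label{app:scalar}

Put $y=1-x$. In Definition \ref{def:RS} the variables $\tanh\tilde J$, $\tanh V_i$ and $\tanh U_B$ take values in $\{0,1\}$, with means $1-q$, $y$ and $(1-q)y^{K-1}$ respectively. The number $N$ of indices $B\le l$ with $\tanh U_B=1$ is therefore $\Poi(cKy^{K-1})$. The first logarithm equals $(N+\I(N=0))\ln2$, whose mean is
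\[
\big(cKy^{K-1}+e^{-cKy^{K-1}}\big)\ln2 .
\]
The other two terms have means $-c(K-1)y^K\ln2$ and $-c\ln2$. The sum of the three is $(\ln2)\phi(y)$.

\end{document}
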